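\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\AC}{\mathcal{AC}_0}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mogulskii's and Cram\'er's theorems on complete Riemannian manifolds under minimal moment conditions}
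\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large deviation principles for geodesic random walks are known when the moment generating function of the increments is finite everywhere. We determine how far this assumption can be relaxed. Mogulskii's theorem holds on every complete manifold, as a weak large deviation principle, without any moment condition. One finite exponential moment gives bounds for all Borel sets of paths, even if the increments are not invariant under holonomy. Cram\'er's theorem needs no moment condition on a class of manifolds that includes all compact and all simply connected ones. In contrast with the Euclidean case, it does need one in general: a moment condition guarantees a weak large deviation principle on all complete manifolds if and only if it implies a finite exponential moment.\\

\textit{keywords}: large deviations, Cram\'er's theorem, Mogulskii's theorem, geodesic random walks, heavy tails, holonomy
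\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent, identically distributed random vectors in $\RR^k$, and put $\Lambda(p)=\log\EE e^{\ip{p}{X_1}}$. Informally, Cram\'er's theorem says that
$$
\PP\left(\frac1n\sum_{i=1}^nX_i\approx x\right)\approx e^{-n\Lambda^*(x)},\qquad \Lambda^*(x)=\sup_p\{\ip{p}{x}-\Lambda(p)\}.
$$
Mogulskii's theorem \cite{Mog76} is the corresponding statement for the whole trajectory, with rate function $\int_0^1\Lambda^*(\dot\gamma(t))\,\dd t$.

The role of moments in these results is well understood. The usual form of Mogulskii's theorem requires $\Lambda$ to be finite everywhere. For the empirical means it is enough that $\Lambda$ is finite near the origin, which is \emph{Cram\'er's condition}. With no assumption at all, the means still satisfy the weak large deviation principle (\cite{BZ79}, \cite[Section 6.1]{DZ98}); only the upper bound for non-compact sets can fail \cite{Sla88,Din91}. Borovkov and Mogulskii \cite{BM10,BM13} developed the theory for trajectories when $\Lambda$ is not finite everywhere. Under Cram\'er's condition they proved, for metrics of Skorokhod type, an upper bound in which a set is replaced by its small neighbourhoods. Vysotsky \cite{Vys} gave a contraction principle for such bounds.\\

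On a complete Riemannian manifold $M$, sums are replaced by the geodesic random walks of J\o rgensen \cite{Jor75}. One starts at $x_0$ and takes $n$ steps of the form $x\mapsto\Exp_x(\frac1nX)$, where the laws of the increments are invariant under parallel transport. The end point $A_n$ plays the part of the empirical mean. Kraaij, Redig and Versendaal \cite{KRV19} proved Mogulskii's and Cram\'er's theorems for these walks when $\Lambda$ is finite everywhere. The rate function for $A_n$ is
\begin{equation}\label{eq:geodesic}
x\mapsto\min\{\Lambda^*(v)\mid\Exp_{x_0}v=x\}.
\end{equation}
Versendaal gave a direct proof of Cram\'er's theorem for bounded centred increments \cite{Ver19}, and recently extended it to randomly weighted walks, again with bounded increments \cite{Ver26}. For walks on Lie groups see \cite{VerLie,GMMW}. To our knowledge, the case where $\Lambda$ takes the value $+\infty$ has not been treated for geodesic random walks.

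The Euclidean theory suggests that $A_n$ should satisfy a weak large deviation principle for every complete manifold and every increment law. We show that this is true for large classes of manifolds and false in general. Our results are the following.
\begin{itemize}
\item Under Cram\'er's condition, Mogulskii's theorem holds in the uniform metric for all Borel sets, with the upper bound in the form of Borovkov and Mogulskii. Invariance under parallel transport is not needed (Theorem \ref{thm:Mog}).
\item For invariant laws, the trajectories satisfy a weak large deviation principle on every complete manifold, with no moment condition (Theorem \ref{thm:weak}).
\item Cram\'er's theorem holds with no moment condition if $M$ is compact, or simply connected, or has no parallel vector field, and also if the increments are symmetric. Polynomial moments suffice if the curvature is bounded, and one exponential moment always suffices (Theorem \ref{thm:Cramer}).
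\item On general manifolds no moment condition weaker than an exponential one suffices, whatever rate function is allowed (Theorem \ref{thm:sharp}).
\end{itemize}
The last point is a geometric effect. Heavy tails can carry the walk arbitrarily far away and back at subexponential cost, so its end point feels the small-scale geometry of distant regions.\\

Our proofs obtain the walk by rolling a Euclidean polygon onto $M$. This device is standard for Brownian motion \cite{Hsu02}, and was used for large deviations in \cite{KRV19,HWD}. We combine it with a coarse-graining that leaves the large steps untouched, and with the de Rham decomposition. Formula \eqref{eq:geodesic} comes from the fact that geodesics minimise every holonomy invariant convex action. This principle is familiar from Berwald geometry \cite{Sza} and from Lempert's work on K\"ahler potentials \cite{Lem}; we prove the non-smooth version that we need.

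Section \ref{sec:notation} fixes notation and states the geometric lemmas, Section \ref{sec:walks} defines the walks, and Section \ref{sec:main} contains the main results. Sections \ref{sec:Mog} and \ref{sec:tilt} prove the theorems on trajectories, Section \ref{sec:Cramer} proves Cram\'er's theorem, and Section \ref{sec:counter} constructs the counterexample. The appendix contains the proofs of the geometric lemmas.

\section{Notation and preliminary notions}\label{sec:notation}

\subsection{Development and holonomy}

Let $(M,g)$ be a connected, complete Riemannian manifold of dimension $k$, with distance $d$. We fix $x_0\in M$ and an orthonormal frame $u_0:\RR^k\to T_{x_0}M$, and write $\Exp v=\Exp_{x_0}(u_0v)$. Vectors and covectors are identified by the metric. Let $\cC$ be the space of continuous curves $[0,1]\to M$ starting at $x_0$, with the metric $\rho(\gamma,\sigma)=\sup_td(\gamma(t),\sigma(t))$. Let $\AC$ be the set of absolutely continuous $w:[0,1]\to\RR^k$ with $w(0)=0$. We write $\|w\|$ for the supremum norm and $\len(w)$ for the length.

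The \emph{development} $\gamma=\Phi(w)$ of $w\in\AC$ is the curve in $\cC$ with $\dot\gamma(t)=u(t)\dot w(t)$, where $u(t)$ is the parallel transport of $u_0$ along $\gamma$ (see \cite[Section 2.1]{Hsu02}). By completeness, $\Phi$ is a bijection from $\AC$ onto the absolutely continuous curves in $\cC$. It preserves length and maps polygons to broken geodesics.

\begin{lemma}\label{lem:stable}
For every $\ell$ there is a constant $C$ such that all $w,\tilde w\in\AC$ of length at most $\ell$ satisfy
$$
C^{-1}\|w-\tilde w\|\le\rho(\Phi(w),\Phi(\tilde w))\le C\|w-\tilde w\|.
$$
\end{lemma}

Let $G\subseteq O(k)$ be the closure of the holonomy group at $x_0$, read in the frame $u_0$. Let $\tilde M$ be the universal cover of $M$; curves are lifted starting from a fixed point above $x_0$. We use three standard facts (see \cite[Chapter IV]{KN63} for the first two).
\begin{enumerate}[(H1)]
\item If $S\subseteq\RR^k$ is a $G$-invariant subspace, then by de Rham's theorem $\tilde M=M_1\times M_2$, with complete factors tangent to $S$ and $S^\perp$. Development in $\tilde M$ acts on the two components separately.
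\item The $G$-fixed vectors $q$ correspond to the parallel vector fields. On $\tilde M$ such a field is the gradient of a $|q|$-Lipschitz function, whose increment along the lift of $\Phi(w)$ is $\ip{q}{w(1)}$. The flow $\phi_s$ of the field on $M$ consists of isometries, and $\Exp(v+sq)=\phi_s(\Exp v)$.
\item The relative interior $\ri K$ of a non-empty $G$-invariant convex set $K$ contains a $G$-fixed point, namely the average over $G$ of any point of $\ri K$.
\end{enumerate}

\begin{lemma}\label{lem:flat}
Let $a,v\in\RR^k$, and suppose that $a$ is a point of its $G$-orbit nearest to $v$. Then $d(\Exp a,\Exp v)\le|v-a|$.
\end{lemma}

\begin{lemma}\label{lem:short}
If $M$ has bounded sectional curvature, there are $r_0,C>0$ with the following property. Let $u$ be an orthonormal frame at any point $x$, and let $w\in\AC$ have length at most $r\le r_0$. Then the development of $w$ from $u$ ends at $\Exp_x(uy)$ for some $y$ with $|y-w(1)|\le Cr^3$.
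\end{lemma}

\subsection{Actions}

Let $L:\RR^k\to[0,\infty]$ be convex, lower semicontinuous and not identically infinite. Define $J_L:\cC\to[0,\infty]$ and $I_L:M\to[0,\infty]$ by
$$
J_L(\Phi(w))=\int_0^1L(\dot w)\,\dd t,\qquad I_L(x)=\lim_{\delta\downarrow0}\,\inf\{L(v)\mid d(\Exp v,x)<\delta\},
$$
with $J_L=\infty$ on curves that are not absolutely continuous. The function $I_L$ is lower semicontinuous, and
\begin{equation}\label{eq:open}
\inf_OI_L=\inf\{L(v)\mid\Exp v\in O\}\qquad\text{for open }O\subseteq M.
\end{equation}
By Jensen's inequality and Fatou's lemma, $\int L(\dot w)$ is the supremum of the same integral over the polygons inscribed in $w$. In particular it is lower semicontinuous on $(\AC,\|\cdot\|)$.

Suppose that $L$ is $G$-invariant. Choose a $G$-fixed $q\in\ri\dom L^*$, and let $S$ be the span of $\dom L^*-q$. Writing $v_1$ for the projection of $v$ on $S$, we have
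\begin{equation}\label{eq:split}
L(v)=L_1(v_1)+\ip{q}{v}-L^*(q),\quad L_1(v_1):=\sup_{p\in S}\{\ip{p}{v_1}-L^*(q+p)+L^*(q)\}.
\end{equation}
Here $L_1\ge0$ is $G$-invariant. It is also \emph{coercive} on $S$, meaning that $L_1(v_1)\ge a|v_1|-b$ for some $a,b>0$, because $L^*(q+\cdot)$ is bounded near $0$ in $S$.

\begin{lemma}[Least action]\label{lem:action}
If $L$ is $G$-invariant, then for every $\gamma\in\cC$ there is $v\in\RR^k$ with $\Exp v=\gamma(1)$ and $L(v)\le J_L(\gamma)$.
\end{lemma}

Jensen's inequality alone does not give this, since straightening $w$ moves the end point of $\Phi(w)$.

\subsection{Large deviation principles}

A \emph{rate function} on a metric space is a lower semicontinuous function $I$ with values in $[0,\infty]$. It is \emph{good} if its sublevel sets are compact. Random variables $Y_n$ satisfy the \emph{large deviation principle} (LDP) with rate function $I$ if
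$$
\liminf_{n\to\infty}\frac1n\log\PP(Y_n\in O)\ge-\inf_OI,\qquad\limsup_{n\to\infty}\frac1n\log\PP(Y_n\in F)\le-\inf_FI
$$
for all open $O$ and closed $F$. In the \emph{weak LDP} the upper bound is only required for compact $F$. By a covering argument, it then suffices to show that
\begin{equation}\label{eq:local}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\log\PP(Y_n\in B(x,\delta))\le-I(x)\qquad\text{for all }x.
\end{equation}
We write $B^\delta$ for the open $\delta$-neighbourhood of a set $B$. If $I$ is good and $F$ is closed, then $\lim_{\delta\downarrow0}\inf_{F^\delta}I=\inf_FI$ \cite[Lemma 4.1.6]{DZ98}.

\section{Geodesic random walks}\label{sec:walks}

Let $\mu$ be a probability measure on $\RR^k$, and let $X_1,X_2,\ldots$ be independent with law $\mu$. Define $\Lambda$ and $\Lambda^*$ as in the introduction, and let $D=\{p\mid\Lambda(p)<\infty\}$. This is a convex set containing $0$, and Cram\'er's condition reads $0\in\inte D$.

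\begin{definition}
Let $W_n\in\AC$ interpolate linearly between the values $W_n(i/n)=\frac1n(X_1+\dots+X_i)$. The \emph{rescaled geodesic random walk} is $Z_n=\Phi(W_n)$, and its end point is $A_n=Z_n(1)$. We call $\mu$ \emph{consistent} if it is $G$-invariant.
\end{definition}

Each increment is thus carried to the current position by parallel transport along the walk. If $\mu$ is consistent, the transported measure $\mu_x$ on $T_xM$ depends only on $x$. The families $\{\mu_x\}$ obtained in this way are exactly those with the consistency property of \cite{KRV19}, and $Z_n$ is the walk studied there, with its steps joined by the geodesics that produce them. Throughout we put
$$
J=J_{\Lambda^*},\qquad I=I_{\Lambda^*}.
$$
For consistent $\mu$ and absolutely continuous $\gamma$, we have $J(\gamma)=\int_0^1\Lambda^*_{\gamma(t)}(\dot\gamma(t))\,\dd t$, where $\Lambda_x$ is the log moment generating function of $\mu_x$.

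\begin{example}\label{ex:ri}
The condition $0\in\ri D$ is much weaker than Cram\'er's condition. It holds for every symmetric $\mu$, since then $D=-D$. By (H2) and (H3), it also holds for every consistent $\mu$ if $M$ has no non-zero parallel vector field.
\end{example}

Let $\cE\subseteq\RR^k$ be the space of $G$-fixed vectors whose parallel field is a gradient on $M$ itself.

\begin{definition}
We call $M$ \emph{tame} if, for every $G$-fixed $e\perp\cE$, the geodesic $s\mapsto\Exp(se)$ visits some compact set at arbitrarily large times $s$.
\end{definition}

\begin{example}\label{ex:tame}
Compact manifolds are tame, and so are manifolds of finite volume, by Poincar\'e recurrence for the isometric flow $\phi_s$. If $M$ has no non-zero parallel field, or if $H^1(M;\RR)=0$, then only $e=0$ has to be considered, so $M$ is tame. This covers all simply connected manifolds. Finally, every $M$ with $k\le2$ is tame: a surface with a non-zero parallel field is flat, and the plane, the cylinders and the flat M\"obius bands are tame by inspection.
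\end{example}

\section{Main results}\label{sec:main}

We begin with the trajectories.

\begin{theorem}[Mogulskii's theorem for all Borel sets]\label{thm:Mog}
Assume that
\begin{enumerate}[(a)]
\item $0\in\inte D$, with $\mu$ not necessarily consistent, or
\item $\mu$ is consistent and $0\in\ri D$.
\end{enumerate}
Then every Borel set $B\subseteq\cC$ satisfies
$$
-\inf_{\inte B}J\le\liminf_{n\to\infty}\frac1n\log\PP(Z_n\in B)\le\limsup_{n\to\infty}\frac1n\log\PP(Z_n\in B)\le-\lim_{\delta\downarrow0}\inf_{B^\delta}J.
$$
\end{theorem}

\begin{remark}
If $D=\RR^k$, the sublevel sets of $\int\Lambda^*(\dot w)$ are compact \cite[Theorem 5.1.2]{DZ98} and have bounded length. By Lemma \ref{lem:stable}, $J$ is then good, and Theorem \ref{thm:Mog} is the usual LDP. For consistent $\mu$ this is the theorem of \cite{KRV19}, for a fixed starting point and time horizon.

If $D\ne\RR^k$, no LDP with a good rate function holds in $\cC$. Indeed, $D$ lies in a half-space $\{\ip{p}{e}\le\beta\}$ with $e\neq0$, so $\Lambda^*(v+se)\le\Lambda^*(v)+s\beta$ for $s\ge0$. Fix $v\in\dom\Lambda^*$ and a small $r>0$. The curves with $\dot w=v+\frac rhe\mathbf 1_{[0,h]}$ have bounded action, but their developments are not equicontinuous as $h\downarrow0$. By Proposition \ref{prop:lower} below, any rate function is at most $J$, so it cannot be good.
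\end{remark}

\begin{theorem}[Mogulskii's theorem without moments]\label{thm:weak}
For every consistent $\mu$, the curves $Z_n$ satisfy the weak LDP in $\cC$ with rate function $\bar J(\gamma)=\lim_{\delta\downarrow0}\inf_{B(\gamma,\delta)}J$. Moreover, $\bar J(\gamma)=J(\gamma)$ for absolutely continuous $\gamma$.
\end{theorem}

A weak LDP does not pass to the end point by contraction, and here the geometry of $M$ matters.

\begin{theorem}[Cram\'er's theorem]\label{thm:Cramer}
Let $\mu$ be consistent, and assume one of the following:
\begin{enumerate}[(a)]
\item $M$ is tame;
\item $0\in\ri D$;
\item $M$ has bounded sectional curvature, and $\EE|X_1|^s<\infty$ for all $s>0$.
\end{enumerate}
Then $A_n$ satisfies the weak LDP in $M$ with rate function
$$
I(x)=\lim_{\delta\downarrow0}\,\inf\{\Lambda^*(v)\mid d(\Exp v,x)<\delta\}.
$$
If $I$ is good, the full LDP holds. In particular, it holds for every consistent $\mu$ if $M$ is compact. It holds on every $M$ under Cram\'er's condition, and then $I$ is given by \eqref{eq:geodesic}.
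\end{theorem}

\begin{example}
The limit in $\delta$ is needed in general. On a flat two-dimensional torus, let $X_1=Te$, where $e$ is an irrational direction and $T$ is a Cauchy variable. Then \eqref{eq:geodesic} vanishes on a dense line and is infinite elsewhere, whereas $I\equiv0$.
\end{example}

The last theorem identifies the moment conditions that work on all manifolds.

\begin{theorem}[Optimality of Cram\'er's condition]\label{thm:sharp}
Let $\varphi:[0,\infty)\to[1,\infty)$ be non-decreasing. The following are equivalent.
\begin{enumerate}[(i)]
\item $\liminf_{r\to\infty}r^{-1}\log\varphi(r)>0$.
\item For every complete $M$ and every consistent $\mu$ with $\EE\varphi(|X_1|)<\infty$, the sequence $A_n$ satisfies a weak LDP with some rate function.
\end{enumerate}
If (i) fails, there is a counterexample to (ii) with $M$ diffeomorphic to $S^1\times\RR^2$.
\end{theorem}

By Example \ref{ex:tame}, three is the smallest possible dimension. The conclusion of Theorem \ref{thm:Mog} implies a weak LDP for $A_n$, so the moment condition in Theorem \ref{thm:Mog}(a) is optimal in the same sense. We do not claim that tameness is necessary for an individual manifold, nor that the moment condition in Theorem \ref{thm:Cramer}(c) is optimal.

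\section{Proof of Theorem \ref{thm:Mog}(a) via development}\label{sec:Mog}

Consistency is not used in this section.

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For every $\mu$ and every open $O\subseteq\cC$,
$$
\liminf_{n\to\infty}\frac1n\log\PP(Z_n\in O)\ge-\inf_OJ.
$$
\end{proposition}

\begin{proof}
Let $\Phi(w)\in O$ have finite action, and let $\varepsilon>0$. Put $\Lambda_R(p)=\log\EE[e^{\ip{p}{X_1}};|X_1|\le R]$. As $R\to\infty$, $\Lambda_R$ increases to $\Lambda$. Hence $\Lambda_R^*$ decreases to a non-negative convex function whose conjugate is $\Lambda$, and whose lower semicontinuous envelope is therefore $\Lambda^*$.

Replace $w$ by a fine inscribed polygon, and then perturb its finitely many slopes slightly. By Lemma \ref{lem:stable}, this gives a polygon $\tilde w$ and an $R$ with
$$
\Phi(\tilde w)\in O,\qquad\int_0^1\Lambda_R^*(\dot{\tilde w})\,\dd t\le J(\Phi(w))+\varepsilon.
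$$
On the event $E_n=\{|X_i|\le R\text{ for all }i\le n\}$ we have $\len(W_n)\le R$. By Lemma \ref{lem:stable} again, there is $\delta>0$ such that $E_n$ and $\|W_n-\tilde w\|<\delta$ imply $Z_n\in O$.

Given $E_n$, the increments are independent, identically distributed and bounded, with Cram\'er transform $\Lambda_R^*+\log\PP(|X_1|\le R)$. The Euclidean Mogulskii theorem \cite[Theorem 5.1.2 and Lemma 5.1.4]{DZ98} gives
$$
\liminf_{n\to\infty}\frac1n\log\PP(E_n,\ \|W_n-\tilde w\|<\delta)\ge-\int_0^1\Lambda_R^*(\dot{\tilde w})\,\dd t.\qedhere
$$
\end{proof}

\subsection{Coarse-graining}

For $\lambda>0$ define the $\lambda$-Lipschitz convex function
\begin{equation}\label{eq:Llambda}
L_\lambda(v)=\min_{a\in\RR^k}\{\Lambda^*(a)+\lambda|v-a|\}=\sup_{|p|\le\lambda}\{\ip{p}{v}-\Lambda(p)\}\ge0.
\end{equation}
Given an integer $m$ and $R>0$, divide the $n$ steps into consecutive blocks of $m$ steps, leaving fewer than $m$ over. Call a block \emph{short} if the sum of $|X_i|$ over it is at most $R$. Let $\hat W_n$ be obtained from $W_n$ by replacing each short block by its chord, traversed at constant speed. Then
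\begin{equation}\label{eq:hat}
\|\hat W_n-W_n\|\le2R/n,\qquad\len(\hat W_n)\le\len(W_n).
\end{equation}

\begin{lemma}\label{lem:coarse}
Assume that $\EE|X_1|^s<\infty$ for all $s>0$. For all $\lambda,\varepsilon>0$ and $c\ge0$ there are $m$ and $R$ such that
$$
\limsup_{n\to\infty}\frac1n\log\PP\left(\int_0^1L_\lambda(\dot{\hat W}_n)\,\dd t>c\right)\le-c+\varepsilon.
$$
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$ with $(1-\alpha)c\le\varepsilon/2$. Write $\Sigma_m=X_1+\dots+X_m$ and
$$
\zeta_m=mL_\lambda(\Sigma_m/m)=\sup_{p\in D,\,|p|\le\lambda}\{\ip{p}{\Sigma_m}-m\Lambda(p)\}.
$$
The constants $C$ below do not depend on $m$, $r$ or $j$.

For $r\ge1$, split $\{p\in D\mid|p|\le\lambda\}$ into at most $Cr^k$ sets of diameter at most $1/r$. In each set choose a point $p_i$ at which $m\Lambda$ is within $1$ of its infimum over that set. On $\{|\Sigma_m|\le r\}$ we have $\zeta_m\le2+\max_i\{\ip{p_i}{\Sigma_m}-m\Lambda(p_i)\}$. Therefore
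$$
\EE[e^{\zeta_m};|\Sigma_m|\le r]\le Cr^k.
$$
Take $s=(k+1)/(1-\alpha)$. For $j\ge1$, the inequalities of H\"older and Markov give
$$
\EE[e^{\alpha\zeta_m};2^{j-1}<|\Sigma_m|\le2^j]\le(C2^{jk})^\alpha\big(2^{-(j-1)s}m^s\EE|X_1|^s\big)^{1-\alpha}\le Cm^{k+1}2^{-j}.
$$
Summing, we find $\EE e^{\alpha\zeta_m}\le Cm^{k+1}$. In particular $\EE e^{\alpha L_\lambda(X_1)}<\infty$.

Choose $m$ with $Cm^{k+1}+1\le e^{\varepsilon m/2}$. By dominated convergence, choose $R$ such that
$$
\EE\Big[e^{\alpha\sum_{i\le m}L_\lambda(X_i)};\ \sum_{i\le m}|X_i|>R\Big]\le1.
$$
The blocks make independent contributions $\xi$ to $n\int L_\lambda(\dot{\hat W}_n)$. The first of them is $\zeta_m$ if the block is short and $\sum_{i\le m}L_\lambda(X_i)$ otherwise, so $\EE e^{\alpha\xi}\le e^{\varepsilon m/2}$. The leftover steps contribute a bounded factor to the exponential moment. By Markov's inequality, the probability in the statement is $O(e^{\varepsilon n/2-\alpha cn})$.
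\end{proof}

\subsection{The upper bound}

We prove the upper bound in the form used by Freidlin and Wentzell \cite{FW12}.

\begin{proposition}\label{prop:upper}
Assume that $0\in\inte D$. For all $c\ge0$ and $\delta>0$,
$$
\limsup_{n\to\infty}\frac1n\log\PP\big(\rho(Z_n,\gamma)\ge\delta\text{ for all }\gamma\text{ with }J(\gamma)\le c\big)\le-c.
$$
\end{proposition}

\begin{proof}
Since $|X_1|$ has a finite exponential moment, there is $\ell$ with $\PP(\len(W_n)>\ell)\le e^{-cn}$ for all $n$. Let $C$ be the constant of Lemma \ref{lem:stable} for the length $\ell+c$. Choose $\lambda\ge1$ with $Cc/\lambda<\delta/2$. Given $\varepsilon>0$, take $m$ and $R$ from Lemma \ref{lem:coarse}.

Suppose that $\len(W_n)\le\ell$ and $\int L_\lambda(\dot{\hat W}_n)\le c$. Replace each slope $v$ of $\hat W_n$ by a minimiser $a$ in \eqref{eq:Llambda}. The resulting polygon $w$ satisfies
$$
\int_0^1\Lambda^*(\dot w)\,\dd t\le c,\qquad\int_0^1|\dot w-\dot{\hat W}_n|\,\dd t\le c/\lambda.
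$$
By \eqref{eq:hat}, $\len(w)\le\ell+c$ and $\|w-W_n\|\le c/\lambda+2R/n$. Hence $J(\Phi(w))\le c$, and $\rho(Z_n,\Phi(w))<\delta$ for large $n$. The limit superior is thus at most $-c+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mog}(a)]
The lower bound is Proposition \ref{prop:lower}. If $0\le c<\inf_{B^\delta}J$, then $\{Z_n\in B\}$ is contained in the event of Proposition \ref{prop:upper}. This gives the upper bound.
\end{proof}

\section{Proofs of Theorems \ref{thm:Mog}(b) and \ref{thm:weak} via tilting}\label{sec:tilt}

In this section and the next, $\mu$ is consistent. For a $G$-invariant subspace $S$, let $\Lambda_S$ be equal to $\Lambda$ on $S$ and to $+\infty$ elsewhere, and put $D_S=D\cap S$.

\begin{proposition}\label{prop:tilt}
Let $q\in\ri D_S$ be $G$-fixed, let $B\subseteq\cC$ be a Borel set, and let $\delta>0$. Suppose that $\ip{q}{w(1)}\in[\beta,\beta+\kappa]$ whenever $\Phi(w)\in B^\delta$. Then
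$$
\limsup_{n\to\infty}\frac1n\log\PP(Z_n\in B)\le\kappa-\inf_{B^\delta}J_{\Lambda_S^*}.
$$
\end{proposition}

\begin{proof}
\textit{Step 1: the case $q=0$, $\kappa=0$.} Replacing $S$ by the span of $D_S$ does not change $\Lambda_S$. After this replacement, the projection of $X_1$ on $S$ satisfies Cram\'er's condition in $S$. Its Cram\'er transform at the projection of $v$ equals $\Lambda_S^*(v)$.

By (H1), $Z_n$ lifts to $(Z_n^1,Z_n^2)$ in $M_1\times M_2$, where $Z_n^1$ is the walk on $M_1$ with the projected increments. Let $0\le c<\inf_{B^\delta}J_{\Lambda_S^*}$. Suppose that some curve $\gamma^1$ in $M_1$, of action at most $c$, is at distance less than $\delta$ from $Z_n^1$. Then the image $\gamma$ of $(\gamma^1,Z_n^2)$ in $M$ satisfies $J_{\Lambda_S^*}(\gamma)\le c$ and $\rho(\gamma,Z_n)<\delta$, so $Z_n\notin B$. Proposition \ref{prop:upper}, applied on $M_1$, now gives the claim.

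\textit{Step 2: the general case.} The measure $e^{\ip{q}{x}-\Lambda(q)}\mu(\dd x)$ is consistent, and its log moment generating function is $\Lambda(\cdot+q)-\Lambda(q)$. Step 1 therefore applies under the corresponding law $\PP^q$. The action that appears there is
$$
J_{\Lambda_S^*}(\Phi(w))-\ip{q}{w(1)}+\Lambda(q),
$$
which on $B^\delta$ is at least $J_{\Lambda_S^*}-\beta-\kappa+\Lambda(q)$. On the other hand,
$$
\PP(Z_n\in B)=\EE^q\big[e^{-n\ip{q}{W_n(1)}+n\Lambda(q)};Z_n\in B\big]\le e^{-n\beta+n\Lambda(q)}\,\PP^q(Z_n\in B).
$$
The two estimates together give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mog}(b)]
Use Proposition \ref{prop:lower}, and Proposition \ref{prop:tilt} with $S=\RR^k$, $q=0$ and $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The infima of $J$ and $\bar J$ over an open set agree, so the lower bound is Proposition \ref{prop:lower}.

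By (H3), choose a $G$-fixed $q\in\ri D$. Let $\gamma\in\cC$, and let $2\delta$ be smaller than the injectivity radius along $\gamma$. A curve in $B(\gamma,2\delta)$ is homotopic to $\gamma$ through short geodesics, so its lift stays within $2\delta$ of the lift of $\gamma$. By (H2), Proposition \ref{prop:tilt} applies with $S=\RR^k$, $B=B(\gamma,\delta)$ and $\kappa=4|q|\delta$. Letting $\delta\downarrow0$ gives \eqref{eq:local} for $\bar J$.

For the last assertion, let $\Phi(w_j)\to\Phi(w)$ with $J(\Phi(w_j))\le c$. We must show that $J(\Phi(w))\le c$. Decompose $L=\Lambda^*$ as in \eqref{eq:split}, and let $w_j^1,w^1$ be the projections on the subspace occurring there. The lifts to $\tilde M$ converge uniformly, so $\ip{q}{w_j(1)}\to\ip{q}{w(1)}$. Hence $\int L_1(\dot w_j^1)$ is bounded, and by coercivity so is $\len(w_j^1)$. Lemma \ref{lem:stable} on $M_1$ shows that $w_j^1\to w^1$ uniformly. Thus $\int L_1(\dot w^1)\le\liminf_j\int L_1(\dot w_j^1)$, and \eqref{eq:split} gives $J(\Phi(w))\le c$.
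\end{proof}

\section{Proof of Cram\'er's theorem, Theorem \ref{thm:Cramer}}\label{sec:Cramer}

Proposition \ref{prop:lower}, applied around geodesics, gives the lower bound by \eqref{eq:open}. Under Cram\'er's condition, $\Lambda^*$ has compact sublevel sets. The minimum in \eqref{eq:geodesic} is then attained and defines a function with the compact sublevel sets $\Exp\{\Lambda^*\le c\}$. This function is therefore $I$, and $I$ is good. It remains to prove the upper bounds.

\subsection{Cases (a) and (b)}

Proposition \ref{prop:tilt} is useful for end points when $q\in\cE$. On a tame manifold we can arrange this by discarding directions in which $I$ is constant.

\begin{lemma}\label{lem:reduce}
If $M$ is tame, there is a $G$-invariant subspace $S$ with $I_{\Lambda_S^*}=I$ and $\cE\cap\ri D_S\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $S$ have minimal dimension among the $G$-invariant subspaces with $I_{\Lambda_S^*}=I$; the space $\RR^k$ is one of these. Suppose that $\cE\cap\ri D_S=\emptyset$. Then $\cE$ and $D_S$, which both contain $0$, can be separated properly \cite[Theorem 11.3]{Roc70}. So there is $e\perp\cE$ such that $\ip{\cdot}{e}$ is non-positive on $D_S$ and negative on $\ri D_S$. Averaging $e$ over $G$ preserves these properties, so we may assume that $e$ is $G$-fixed. The subspace $S'=S\cap e^\perp$ is $G$-invariant and strictly smaller than $S$. We obtain a contradiction by showing that $I_{\Lambda_{S'}^*}=I_{\Lambda_S^*}$.

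The function $s\mapsto\Lambda_S^*(v+se)$ is non-increasing; let $\tilde L(v)$ be its limit as $s\to\infty$. Then $\tilde L$ is convex and non-negative, and its conjugate is $\Lambda_{S'}$. So $\Lambda_{S'}^*$ is the lower semicontinuous envelope of $\tilde L$, and these two functions have the same infimum on every open set. By \eqref{eq:open} it suffices to show, for open $O\subseteq M$, that
\begin{equation}\label{eq:recur}
\inf\{\Lambda_S^*(v)\mid\Exp v\in O\}=\inf\{\tilde L(v)\mid\Exp v\in O\}.
\end{equation}
The inequality $\ge$ is clear. Conversely, let $x=\Exp v\in O$, and let $\phi_s$ be the flow of $e$. By tameness $\phi_s(x_0)$, and hence $\phi_s(x)$, stays bounded along some sequence $s_j\to\infty$. Pass to a subsequence such that $\phi_{s_j}(x)$ converges and $t_j=s_{j+1}-s_j\to\infty$. Then
$$
d(\Exp(v+t_je),x)=d(\phi_{s_{j+1}}(x),\phi_{s_j}(x))\to0.
$$
So $\Exp(v+t_je)\in O$ for large $j$, while $\Lambda_S^*(v+t_je)\to\tilde L(v)$. This proves \eqref{eq:recur}.
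\end{proof}

In case (a), take $S$ from Lemma \ref{lem:reduce} and $q\in\cE\cap\ri D_S$. In case (b), take $S=\RR^k$ and $q=0$. Let $h$ be the function on $M$ with gradient $q$ and $h(x_0)=0$, so that $\ip{q}{w(1)}=h(\Phi(w)(1))$. Lemma \ref{lem:action} gives $J_{\Lambda_S^*}(\gamma)\ge I(\gamma(1))$. For a non-empty Borel set $F\subseteq M$, Proposition \ref{prop:tilt} with $B=\{\gamma\mid\gamma(1)\in F\}$ therefore yields
\begin{equation}\label{eq:endpoint}
\limsup_{n\to\infty}\frac1n\log\PP(A_n\in F)\le\Big(\sup_{F^\delta}h-\inf_{F^\delta}h\Big)-\inf_{F^\delta}I
\end{equation}
whenever $h$ is bounded on $F^\delta$. Taking $F=B(x,\delta)$ and $\delta\downarrow0$ proves \eqref{eq:local}, and with it the weak LDP.

Now suppose that $I$ is good. Since $I(\Exp v)\le\Lambda_S^*(v)$, the function $\ip{q}{v}=h(\Exp v)$ is bounded on each sublevel set of $\Lambda_S^*$. By convexity, $\Lambda_S^*(v)\ge a|\ip{q}{v}|-b$ for some $a,b>0$. Hence $-aq\in D_S$. As $q\in\ri D_S$, it follows that $0\in\ri D_S$. We may thus take $q=0$ and $h=0$, and \eqref{eq:endpoint} gives the upper bound for all closed sets.

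\subsection{Case (c)}

We prove \eqref{eq:endpoint} with $h=0$, which as before implies both assertions. Let $0\le c<c'<\inf_{F^\delta}I$ and $\lambda>c'/\delta$. Given $\varepsilon>0$, take $m$ and $R$ from Lemma \ref{lem:coarse}. It suffices to show that, for large $n$, the inequality $\int L_\lambda(\dot{\hat W}_n)\le c$ implies $A_n\notin F$.

Replace each piece of $Z_n$ that belongs to a short block by the geodesic with the same end points provided by Lemma \ref{lem:short}. This gives a curve $\gamma$ from $x_0$ to $A_n$. Since $L_\lambda$ is $G$-invariant, the action of a piece of $\gamma$ can be computed in any frame obtained from $u_0$ by parallel transport, in particular in the frame carried along $Z_n$. Since $L_\lambda$ is $\lambda$-Lipschitz,
$$
J_{L_\lambda}(\gamma)\le\int_0^1L_\lambda(\dot{\hat W}_n)\,\dd t+\frac nm\,\lambda C\Big(\frac Rn\Big)^3\le c'
$$
for large $n$. Lemma \ref{lem:action} provides $v$ with $\Exp v=A_n$ and $L_\lambda(v)\le c'$.

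Let $a$ be a minimiser in \eqref{eq:Llambda}. Then $\Lambda^*(a)\le c'$ and $|v-a|<\delta$. As $\Lambda^*$ is $G$-invariant, $a$ is a point of its orbit nearest to $v$. By Lemma \ref{lem:flat}, $d(\Exp a,A_n)<\delta$. But $I(\Exp a)\le c'$, so $\Exp a\notin F^\delta$, and hence $A_n\notin F$. This completes the proof of Theorem \ref{thm:Cramer}.\qed

\section{Proof of Theorem \ref{thm:sharp} via a counterexample}\label{sec:counter}

Condition (i) together with $\EE\varphi(|X_1|)<\infty$ implies Cram\'er's condition. So (i) implies (ii), by Theorem \ref{thm:Cramer}. From now on assume that $\liminf_{r\to\infty}r^{-1}\log\varphi(r)=0$.

The manifold will be flat outside a sequence of thin bands. The $j$-th band is tuned to steps of length $1/n_j$, and lets such steps move in one direction unusually cheaply. Heavy tails allow the walk to reach this band and to return.

\subsection{The increments and the manifold}

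Let $\psi$ be uniform on the circle, and put $e_\psi=(\cos\psi,\sin\psi)$. Let $V$ be independent of $\psi$, with the non-increasing density
$$
f(r)=\frac{c_0}{(1+r^2)\,\varphi(\sqrt2\,r)},\qquad r>0.
$$
Let $\mu$ be the law of $X=(Y,T)\in\RR^2\times\RR$, where $X$ is the \emph{unit step} $(e_\psi,0)$ or the \emph{jump} $(Ve_\psi,V)$, each with probability $\frac12$. Then $\EE\varphi(|X|)<\infty$.

Given a smooth function $a\ge1$ on $N=(\RR/\ZZ)\times\RR$, with coordinates $(\theta,z)$, equip $N$ and $M=N\times\RR$ with the metrics
$$
g_N=\dd\theta^2+a(\theta,z)^2\dd z^2,\qquad g=g_N+(\dd\tau+\dd\theta)^2.
$$
The metric $g$ dominates the complete flat metric given by $a\equiv1$, so it is complete. In the local coordinate $\tau+\theta$, the manifold $M$ is a Riemannian product of $N$ and a line, and $\partial_\tau$ is a parallel unit field. Take $x_0=(0,0,0)$ and a frame $u_0$ with last vector $\partial_\tau$. Then $\mu$ is consistent.

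The walk projects to the geodesic random walk on $N$ with increments $Y$. One step changes $\tau$ by $T/n-\Delta\theta$, where $\Delta\theta$ is the integral of $\dd\theta$ along the step. Since $|\dd\theta|=1$ on $N$,
\begin{equation}\label{eq:tau}
\Delta\tau=\frac{|Y|}n-\Delta\theta\ge0\ \text{ for a jump},\qquad\Delta\tau=-\Delta\theta\ge-\frac1n\ \text{ for a unit step}.
\end{equation}
In particular $\tau(A_n)\ge-1$. We call the length of a curve in $N$ minus its $\Delta\theta$ the \emph{loss} of the curve.

Fix $\eta=1/K$, where $K\ge40$ is an integer so large that
\begin{equation}\label{eq:eta}
2\,\PP(\cos\psi>1-20\eta)^{1/2}\le1/500,
\end{equation}
and put $P=1-\eta$. We will choose $a$ so that the compact set $F$ and the open set $O\supseteq F$ given by
$$
F=\{|z|\le1,\ -1\le\tau\le-1+8\eta\},\qquad O=\{\tau<-1+9\eta\}
$$
satisfy
\begin{equation}\label{eq:goal}
\PP(A_{n_j}\in F)\ge300^{-n_j},\qquad\PP(A_{n_j'}\in O)\le2\cdot500^{-n_j'}
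\end{equation}
along sequences $n_j,n_j'\to\infty$. A weak LDP with rate function $I'$ would then give $\log500\le\inf_OI'\le\inf_FI'\le\log300$, which is absurd.

\subsection{The bands}

\begin{lemma}\label{lem:profile}
There is a smooth $P$-periodic function $b:\RR\to[1,\infty)$, equal to $1$ on $[-\eta,\eta]$, with the following property. Equip $\RR^2$ with the metric $\dd s^2+b(s)^2\dd\zeta^2$, and let $Q_i=\{|s-iP|\le\eta,\ |\zeta|\le1\}$. From every point of $Q_i$, a fraction at least $1/100$ of the geodesics of length $1$ stay in $\{|\zeta|\le1\}$ and end in $Q_{i+1}$.
\end{lemma}

\begin{proof}
Consider the geodesic from $(s_0,\zeta_0)\in Q_0$ with initial velocity $e_\psi$, where $\cos\psi\ge\frac12$. Clairaut's relation gives $\dot\zeta=b^{-2}\sin\psi$ and $\dot s=(1-b^{-2}\sin^2\psi)^{1/2}\ge\frac12$. So $s$ reaches $s_0+P$ at time
$$
t(\psi)=\int_0^P(1-b(s)^{-2}\sin^2\psi)^{-1/2}\,\dd s.
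$$
Take $b$ very large outside a small neighbourhood of $[-\eta,\eta]+P\ZZ$. Then $t(\psi)$ is as close as we wish to $P+2\eta(1/\cos\psi-1)$, uniformly in $\psi$. We fix $b$ such that
$$
\sigma(\psi):=(1-t(\psi))\cos\psi\quad\text{satisfies}\quad|\sigma(\psi)-\eta(3\cos\psi-2)|\le\eta/4.
$$
In the strip $|s-P|\le\eta$ we have $\dot s=\cos\psi$. Hence $s(1)=P+s_0+\sigma(\psi)$, provided that $|s_0+\sigma(\psi)|\le\eta$.

If $s_0\le0$, take $\cos\psi\in[\frac34,\frac56]$, so that $0\le\sigma(\psi)\le\frac34\eta$. If $s_0>0$, take $\cos\psi\in[\frac12,\frac7{12}]$, so that $-\frac34\eta\le\sigma(\psi)\le0$. In both cases the proviso holds. Choose the sign of $\sin\psi$ so that $\zeta_0\sin\psi\le0$. Since $|\dot\zeta|\le1$, this keeps $|\zeta|\le1$ up to time $1$. The admissible angles contain an arc of length $1/12$, and $1/(24\pi)>1/100$.
\end{proof}

Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ near $[-1,1]$, and supported in $(-2,2)$. We set
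$$
a(\theta,z)=1+\sum_{j\ge1}\big(b(n_j\theta)-1\big)\,\chi\big(n_j(z-z_j)\big).
$$
Here $z_1=2$ and $z_{j+1}\ge z_j+2$, and $n_j\ge6\cdot2^j/\eta$ is a multiple of $K-1$. The last condition makes $n_j/P$ an integer, so $a$ is well defined on $N$.

We have $a=1$ outside the bands $|z-z_j|<2/n_j$. Inside the $j$-th band we have $a=1$ on the vertical strips $|n_j\theta-iP|\le\eta$. In the coordinates $(s,\zeta)=(n_j\theta,n_j(z-z_j))$, the metric $n_j^2g_N$ agrees near $\{|\zeta|\le1\}$ with the metric of Lemma \ref{lem:profile}. The parameters are chosen in the order $z_1,n_1,n_1',z_2,n_2,n_2',\ldots$.

\subsection{The choice of $n_j$}

Suppose that $z_j$ and the first $j-1$ bands are fixed, and write $n=n_j$. We first describe a polygon with $2j$ edges from $(0,0)$ to $(0,z_j)$, contained in $\{a=1\}$.
\begin{itemize}
\item It crosses the band $i<j$ along $\{0\}\times[z_i-3/n_i,z_i+3/n_i]$. These crossings have total loss $\sum_{i<j}6/n_i\le\eta$.
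\item Its last edge is $\{0\}\times[z_j-\eta,z_j]$, with loss $\eta$.
\item The other $j$ edges are straight lines in the flat regions, winding many times in the positive $\theta$-direction. Such a line, of height $H$ and with $\Delta\theta=\Theta$, has loss at most $H^2/(2\Theta)$. We make the total of these losses at most $\eta$.
\end{itemize}
In the same way there is a return polygon from the centre $(iP/n,z_j)$ of any box $Q_i$ to $(0,0)$. It begins with a vertical edge of length $\eta$, its slanted edges again wind in the positive direction, and its loss is at most $3\eta$. All edges are shorter than $\ell-1$, for some $\ell$ that does not depend on $n$ or $i$.

Consider the following event. The first $2j$ steps are jumps that follow the first polygon, each landing within $\eta/(2n)$ of the next vertex. The next $n-4j$ steps are unit steps from one box to the next, as in Lemma \ref{lem:profile}. The last $2j$ steps are jumps that follow the return polygon, with the same precision.

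For large $n$ all these jumps are straight segments in $\{a=1\}$. For the two that meet the $j$-th band, this is because the vertical strips are convex. Each jump requires $Y$ to lie in a given disc of radius $\eta/2$ inside $\{|y|\le\ell n\}$. The jumps contribute the density $f(|y|)/(4\pi|y|)$ to the law of $Y$, so the event has probability at least
$$
200^{-n}\left(\frac{\eta^2f(\ell n)}{16\,\ell n}\right)^{4j}.
$$
Since $\varphi$ is non-decreasing and violates (i), we have $\log f(\ell n)=o(n)$ along some sequence of multiples of $K-1$. Along this sequence the bound eventually exceeds $300^{-n}$.

On the event, the jumps have total loss at most $6\eta+O(j/n)$, and the unit steps advance $\theta$ by $P+O(j/n)$. By \eqref{eq:tau}, $\tau(A_n)\le-1+7\eta+O(j/n)$. So $A_n\in F$ for large $n$, and we can choose $n_j$ satisfying the first inequality in \eqref{eq:goal}. Later bands do not affect this, because on the event the walk stays in $\{z\le z_j+1\}$.

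\subsection{The choice of $n_j'$ and $z_{j+1}$}

First consider the manifold that has only the first $j$ bands. There the Hessian of $\theta$ on $N$ vanishes outside a compact set, so it is bounded by some $C_j$. If step $i$ is a unit step making angle $\psi_i$ with $\partial_\theta$, put $\xi_i=\cos\psi_i$. If it is a jump, put $\xi_i=0$. By rotation invariance, the $\xi_i$ are independent and identically distributed. By \eqref{eq:tau} and Taylor's formula,
$$
-n\,\tau(A_n)\le\sum_{i=1}^n\xi_i+C_j.
$$
Take $n=n_j'\ge\max(j,C_j/\eta)$. If $A_n\in O$, then $\sum_i(1-\xi_i)<10\eta n$, so more than half of the $\xi_i$ exceed $1-20\eta$. By a union bound and \eqref{eq:eta}, this has probability at most $500^{-n}$.

Finally, choose $z_{j+1}\ge z_j+2$ so large that, for this $n$,
$$
\PP\Big(\frac1n\sum_{i=1}^n|Y_i|\ge z_{j+1}-1\Big)\le500^{-n}.
$$
Since $|\dd z|\le1$, outside this event the walk meets none of the later bands. It then coincides with the walk on the manifold with $j$ bands. This gives the second inequality in \eqref{eq:goal}, and completes the proof of Theorem \ref{thm:sharp}.\qed

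\appendix

\section{Appendix: Proofs of the geometric lemmas}

\subsection{Proof of Lemma \ref{lem:stable}}

Let $F$ be a smooth, compactly supported, matrix valued function on a Euclidean space. Let $x,\tilde x$ be absolutely continuous curves of length at most $\ell'$ with $x(0)=\tilde x(0)$. Suppose that $\dot y=F(y)\dot x$ and $\dot{\tilde y}=F(\tilde y)\dot{\tilde x}$, with $y(0)=\tilde y(0)$. Integration by parts gives
$$
(y-\tilde y)(t)=\int_0^t(F(y)-F(\tilde y))\dot x\,\dd s+F(\tilde y(t))(x-\tilde x)(t)-\int_0^t\frac{\dd F(\tilde y)}{\dd s}(x-\tilde x)\,\dd s.
$$
The last two terms are bounded by a constant times $(1+\ell')\|x-\tilde x\|$. Gronwall's lemma with the weight $|\dot x|$ gives $\|y-\tilde y\|\le C(F,\ell')\|x-\tilde x\|$.

Embed $M$ and its orthonormal frame bundle as closed submanifolds of Euclidean spaces. The frames along curves of length at most $\ell$ stay in a compact set, and on compact sets the Riemannian and Euclidean distances are comparable. The development equation is $\dot u=H(u)\dot w$, where the columns of $H$ are the standard horizontal fields. After cutting off and extending $H$, the estimate above with $(x,y)=(w,u)$ proves the second inequality.

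Conversely, $\dot w=u^{-1}\dot\gamma$ and $\dot u=H(u)u^{-1}\dot\gamma$. This system is linear in $\dot\gamma$, with smooth coefficients that can be extended in the same way. The estimate with $x=\gamma$ and $y=(u,w)$ proves the first inequality.\qed

\subsection{Proof of Lemma \ref{lem:flat}}

Let $\mathsf R$ denote the curvature endomorphism. Minimality gives $\ip{Aa}{v}=0$ for all $A$ in the Lie algebra of $G$. If a frame $u$ is obtained from $u_0$ by parallel transport, every operator $u^{-1}\mathsf R(\cdot,\cdot)u$ lies in this Lie algebra \cite[Chapter II]{KN63}. By the pair symmetry of the curvature tensor, $\mathsf R(ua,uv)=0$.

Put $v_r=a+r(v-a)$. It follows that $\mathsf R(u(v-a),uv_r)=0$. Hence, if $u(t)$ is the parallel frame along $t\mapsto\Exp(tv_r)$, then $t\,u(t)(v-a)$ is a Jacobi field. So the curve $r\mapsto\Exp v_r$, $r\in[0,1]$, has speed $|v-a|$.\qed

\subsection{Proof of Lemma \ref{lem:short}}

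Put $E(y)=\Exp_x(uy)$, and let $U(y)$ be the parallel transport of $u$ along $t\mapsto E(ty)$. The curvature tensor is bounded, so the following estimates hold for small $|y|$, uniformly in $u$. The Jacobi equation gives $U(y)^{-1}\dd E_y=\mathrm{Id}+O(|y|^2)$. Integrating $D_tD_sU=\mathsf R(\partial_t,\partial_s)U$ along the variation $E(t(y+s\xi))$ shows that the covariant derivative of $U$ in the direction $\xi$ is $O(|y||\xi|)$.

If $r$ is small, the development of $w$ can therefore be written as $E(y(t))$, with $y(0)=0$ and $|\dot y|\le2|\dot w|$. The parallel frame along it is $U(y(t))(\mathrm{Id}+O(r^2))$. Hence $\dot w=(\mathrm{Id}+O(r^2))\dot y$, and $|y(1)-w(1)|=O(r^3)$.\qed

\subsection{Proof of Lemma \ref{lem:action}}

By the Hopf--Rinow theorem we may assume that $\gamma=\Phi(w)$ has finite action.

\textit{Step 1: $L$ is smooth and superlinear, with positive definite Hessian.} By $G$-invariance, parallel transport extends $L$ to a smooth function on $TM$. It is superlinear, and bounded on vectors of bounded length, uniformly in the base point. By Tonelli's theorem for such Lagrangians on complete manifolds \cite[Appendix B]{FF10}, the action has a $C^2$ minimiser $\Phi(\bar w)$ among the absolutely continuous curves from $x_0$ to $\gamma(1)$.

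The Lagrangian is invariant under parallel transport, and the connection is torsion free. So the first variation along a vector field $\xi$ that vanishes at both ends is
$$
\int_0^1\ip{u(t)\nabla L(\dot{\bar w}(t))}{D_t\xi}\,\dd t.
$$
Hence $\nabla L(\dot{\bar w})$ is constant. As $\nabla L$ is injective, $\dot{\bar w}$ is a constant $v$, which has the required properties.

\textit{Step 2: $L$ is coercive.} First let $\dot w$ be bounded. The functions $L^\lambda(v)=\min_a\{L(a)+\lambda|v-a|\}$ are convex, $G$-invariant and $\lambda$-Lipschitz. They increase to $L$, and are coercive for large $\lambda$. Convolve $L^\lambda$ with a smooth radial probability density supported in $\{|v|\le\lambda^{-2}\}$, and add $\lambda^{-1}|v|^2$. The result lies between $L^\lambda$ and $L+\lambda^{-1}(1+|v|^2)$, and Step 1 applies to it. We obtain $v_\lambda$ with
$$
\Exp v_\lambda=\gamma(1),\qquad L^\lambda(v_\lambda)\le J_L(\gamma)+O(1/\lambda).
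$$
The $v_\lambda$ are bounded. A limit point $v$ satisfies $\Exp v=\gamma(1)$ and $L^\lambda(v)\le J_L(\gamma)$ for every $\lambda$, so $L(v)\le J_L(\gamma)$.

For general $w$, apply this to inscribed polygons $w_j\to w$. This gives $v_j$ with $L(v_j)\le J_L(\gamma)$, and $\Exp v_j\to\gamma(1)$ by Lemma \ref{lem:stable}. By coercivity and lower semicontinuity, a limit point of the $v_j$ has the required properties.

\textit{Step 3: general $L$.} Use \eqref{eq:split} and the corresponding splitting $\tilde M=M_1\times M_2$. Apply Step 2 to $L_1$ and the first component of the lift of $\gamma$, and join the end points of the second component by any geodesic. This gives $v=v_1+v_2$ such that $L_1(v_1)\le\int L_1(\dot w^1)$, where $w^1$ is the projection of $w$ on $S$, and such that the geodesic in $\tilde M$ with velocity $v$ ends where the lift of $\gamma$ ends. Thus $\Exp v=\gamma(1)$, and $\ip{q}{v}=\ip{q}{w(1)}$ by (H2). Now \eqref{eq:split} gives $L(v)\le J_L(\gamma)$.\qed

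\end{document}
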